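\documentclass[notitlepage]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem*{theoremLS}{Theorem (Li-Bland--\v{S}evera)}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\mf}{\mathfrak}
\newcommand{\on}{\operatorname}
\newcommand{\an}{\mathbf{a}}
\newcommand{\han}{\hat{\mathbf{a}}}
\newcommand{\hs}{\hat\sigma}
\newcommand{\Lied}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tGa}{\widetilde{\Gamma}}

\title{Quasi-Hamiltonian Groupoids and Generic Leaves}
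\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Li-Bland and \v{S}evera put source 1-connected Hamiltonian quasi-symplectic groupoids in bijection with integrable quasi-Poisson $\g$-manifolds. We determine what happens without either hypothesis. A quasi-Poisson manifold is the base of such a groupoid if and only if the variations of certain Wess--Zumino areas are locally uniformly discrete over a dense set of regular points. We describe all of its source-connected integrations, and show that no condition is needed when the open leaves are dense. We also prove that integrability descends along proper surjective morphisms, and we classify the quadratic Lie algebras for which it is preserved by fusion.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
Let $\g$ be a quadratic Lie algebra. Quasi-Poisson $\g$-manifolds \cite{AKS,AKSM} are related to the quasi-Hamiltonian spaces of \cite{AMM} as Poisson manifolds are to symplectic ones. Li-Bland and \v{S}evera \cite{LS} showed that the cotangent bundle of a quasi-Poisson $\g$-manifold $M$ is a Lie algebroid. Their main theorem says that \emph{source 1-connected} Hamiltonian quasi-symplectic groupoids correspond one-to-one to those $M$ for which this algebroid is \emph{integrable}. Integration theorems have since been proved for Manin pairs by Li-Bland and Meinrenken \cite{LM}, and for quasi-Poisson actions of arbitrary Lie quasi-bialgebras by \'Alvarez, Bursztyn and Cueca \cite{ABC}. Both works assume that a Lie algebroid is integrable. In \cite{LM}, source 1-connectedness is replaced by the existence of an action of the jet groupoid on a Courant algebroid.

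Our aim is to settle both hypotheses for an arbitrary $M$, whose leaves may be singular and whose action may be incomplete. We prove the following.
\begin{enumerate}
\renewcommand{\labelenumi}{qH-\arabic{enumi}}
\item $M$ is the base of a Hamiltonian quasi-symplectic groupoid if and only if the non-zero variations of the areas of leafwise spheres stay away from zero. It suffices to test spheres over a dense set of regular points.
\item Source 1-connectedness can be replaced by the coisotropy of a kernel. We find the exact range of coranks in which this condition is automatic. If the open leaves of $M$ are dense, both hypotheses can be dropped.
\item Integrability descends along surjective morphisms which are proper, or complete and open. They need not be submersions.
\item For complete actions, integration commutes with fusion. For arbitrary actions, fusion preserves integrability if and only if $\g$ is of compact type and has no ideal of the form $\mf k\oplus\bar{\mf k}$.
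\end{enumerate}
As far as we know, qH-1 and qH-3 are new for Poisson manifolds too. Crainic and Fernandes \cite{CF04} express monodromy through symplectic areas along regular leaves, while their integrability criterion involves the monodromy of every leaf. Their descent theorem concerns complete symplectic realizations, which are submersions.

We use the theorem of \cite{LS} and the obstruction theory of \cite{CF03} as inputs. The main step is to show that a short monodromy vector at a singular point persists at all nearby points. This holonomy argument is in the spirit of Debord's theorem on almost injective anchors \cite{De} and of its treatment in \cite{CF03}. Areas are then defined on $M\times\tG$, using the description of the Cartan--Courant algebroid in \cite{ABM}. We do not classify groupoids with disconnected source fibres, and we do not ask our groupoids to be Hausdorff.

\subsection*{Overview}
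Definitions and statements are collected in \S~\ref{sec:back}. In \S~\ref{sec:mon} we prove qH-1 and qH-3. The proof of qH-1 also decides the integrability hypothesis of \cite{ABC} for quasi-Poisson manifolds. Fusion is treated in \S~\ref{sec:fus} and source-connected groupoids in \S~\ref{sec:conn}. Examples are in \S~\ref{sec:ex}.

\section{Background and statement of results}\label{sec:back}
Throughout, $\la\cdot,\cdot\ra$ is a non-degenerate invariant symmetric form on $\g$, the bases $e_i,e^i$ are dual, and $\bar\g$ denotes $\g$ with the opposite form. We fix a connected Lie group $G$ with Lie algebra $\g$, universal cover $\tG$ and Maurer--Cartan forms $\theta^L,\theta^R$. Manifolds are Hausdorff, except for the arrows of groupoids. Norms refer to arbitrary fibre metrics.

\subsection{Quasi-Poisson $\g$-manifolds}
A \emph{quasi-Poisson $\g$-manifold} is a manifold $M$ with a Lie algebra morphism $\rho:\g\to\mf X(M)$ and an invariant bivector field $\pi$ such that $[\pi,\pi]=\rho(\phi)$, where $\phi\in\wedge^3\g$ is the Cartan trivector \cite{AKSM}. A \emph{morphism} is an equivariant map relating the bivectors. We write $M^-=(M,\rho,-\pi)$.

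Let $\mu:T^*M\to\g$ be the transpose of $\rho$, let $\beta(\pi^\sharp\alpha)=\pi(\alpha,\beta)$, and put
\[
\an=\pi^\sharp+\tfrac12\rho\mu .
\]
The transpose $\an^T$ satisfies $\an+\an^T=\rho\mu$. By \cite[Theorem~1]{LS}, $T^*M$ is a Lie algebroid with anchor $\an$, the map $\mu$ is a Lie algebroid morphism, and $\g$ acts on $T^*M$ by derivations. Cartan's formula puts the bracket of \cite{LS} in the form
\begin{equation}\label{eq:br}
[\alpha,\beta]=\Lied_{\an\alpha}\beta-\iota_{\an\beta}d\alpha-\la d(\mu\alpha),\mu\beta\ra .
\end{equation}
One calls $M$ \emph{integrable} if $T^*M$ is, and \emph{quasi-symplectic} if $\an$ is bijective.

The \emph{leaves} of $M$ are the maximal integral manifolds of $\DD_x=\rho_x(\g)+\pi^\sharp(T^*_xM)$. They can be larger than the orbits of $T^*M$. The annihilator of $\DD_x$ is
\[
C_x=\ker\an_x\cap\ker\mu_x .
\]
A point is \emph{regular} if $\dim C_x$ is constant near it. Regular points form a dense open set. We say that $M$ has \emph{generic corank} $c$ if $c$ is the largest value of $\dim C_x$ at regular points. Generic corank $0$ means that the union of the open leaves is dense.

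\subsection{Moment maps and fusion}
A \emph{moment map} is a map $\Phi:M\to G$ which relates $\rho(\xi)$ to $\xi^L-\xi^R$ and satisfies
\begin{equation}\label{eq:mom}
\an\big(\Phi^*\la\xi,\theta^L\ra\big)=\rho(\xi).
\end{equation}
This is equivalent to the definition in \cite{AKSM}; compare \cite[Theorem~2]{LS}. Transposing \eqref{eq:mom} and using equivariance gives
\begin{equation}\label{eq:mom2}
(\Phi^*\theta^R)(\an\alpha)=-\mu\alpha .
\end{equation}
A manifold with a moment map is called \emph{Hamiltonian}. Hamiltonian quasi-symplectic manifolds are equivalent to quasi-Hamiltonian ones \cite{AKSM,BC,ABM}.

The \emph{fusion product} $M_1\circledast M_2$ is $M_1\times M_2$ with the diagonal action and the bivector $\pi_1+\pi_2-\frac12\sum_i\rho_1(e^i)\wedge\rho_2(e_i)$. Its anchor is
\begin{equation}\label{eq:fus}
\an(\alpha,\beta)=(\an\alpha+\rho_1(\mu\beta),\ \an\beta).
\end{equation}
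We take the sign of \cite{AKSM}, which is the one making $\Phi_1\Phi_2$ a moment map under our conventions.

\subsection{Hamiltonian quasi-symplectic groupoids}
We compose arrows so that $s(gh)=s(g)$ and $t(gh)=t(h)$. A \emph{Hamiltonian quasi-symplectic groupoid} is a Lie groupoid $\Gamma\rightrightarrows M$ with a Hamiltonian quasi-symplectic structure such that $\Phi:\Gamma\to G$ is a morphism, $\g$ acts by infinitesimal automorphisms, and the graph of the multiplication is coisotropic in $(\Gamma\circledast\Gamma)\times\Gamma^-$. A quasi-Poisson manifold $M$ is its \emph{base} if $s$ is a quasi-Poisson morphism.

\begin{theoremLS}[{\cite[Theorem~4]{LS}}]
Passing to the base is a one-to-one correspondence between source 1-connected Hamiltonian quasi-symplectic groupoids, with $\tG$-valued moment map, and integrable quasi-Poisson $\g$-manifolds. The groupoid $\tGa(M)$ corresponding to $M$ has Lie algebroid $T^*M$, and its moment map integrates $\mu$.
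\end{theoremLS}

We identify $T^*M$ with the Lie algebroid through the right-invariant vector fields $X_\alpha=\an(s^*\alpha)$; see \S~\ref{sec:conn}. To say that $\Phi$ integrates $\mu$ means that $\Phi_*X_\alpha=-(\mu\alpha)^R$.

\subsection{Areas of spheres}\label{sec:area}
The vector fields $\han\alpha=(\an\alpha,(\mu\alpha)^L)$ define a singular foliation of $M\times\tG$, which is regular over the regular points of $M$. We call its leaves the \emph{lifted leaves}. Each carries a 2-form,
\[
\omega(\han\alpha,\han\beta)=\pi(\beta,\alpha).
\]
A \emph{sphere at} a regular point $x$ is a smooth map $S$ from $S^2$ to a lifted leaf, based at $(x,e)$. Since $\pi_2(\tG)=0$, its $\tG$-component extends to a map $\bar S$ on the ball $D^3$. With $\eta=\frac1{12}\la\theta^L,[\theta^L,\theta^L]\ra$, put
\begin{equation}\label{eq:area}
\on{Area}(S)=\int_{S^2}S^*\omega+\int_{D^3}\bar S^*\eta .
\end{equation}
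The second term is a Wess--Zumino term. It is ambiguous by periods of $\eta$, but its derivative along a smooth family is not.

By Reeb stability, $S$ can be deformed through spheres $S_\tau$ in lifted leaves, with the base point $(x(\tau),k(\tau))$ moving in any given direction. Proposition~\ref{prop:area} below shows that there is a covector $\delta(S)\in C_x$ such that
\begin{equation}\label{eq:delta}
\frac{d}{d\tau}\Big|_{\tau=0}\on{Area}(S_\tau)=\la\delta(S),\dot x(0)\ra
\end{equation}
for every such deformation. We call $\delta(S)$ the \emph{variation of area}.

\begin{definition}
$M$ satisfies the \emph{gap condition} if every point of $M$, regular or not, has a neighbourhood $U$ with the following property. There are $\epsilon>0$ and a set $D$ of regular points, dense in $U$, such that each sphere $S$ at a point of $D$ has $\delta(S)=0$ or $|\delta(S)|\geq\epsilon$.
\end{definition}

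\subsection{Main results}
Our first theorem replaces the integrability hypothesis.

\begin{theorem}\label{thm:gap}
A quasi-Poisson $\g$-manifold is the base of a Hamiltonian quasi-symplectic groupoid if and only if it satisfies the gap condition. In that case $D$ can be taken to consist of all regular points of $U$.
\end{theorem}

\begin{corollary}\label{cor:dense}
$M$ is integrable if the leaves which are open or have torsion $\pi_2$ have dense union. In particular, $M$ is integrable if $\g$ has a dense orbit which is open.
\end{corollary}

\begin{remark}[Poisson Parallel]
For $\g=0$, Theorem~\ref{thm:gap} says that a Poisson manifold, however singular, is integrable exactly when the variations of the symplectic areas of spheres in its regular leaves are uniformly discrete near every point. For regular Poisson manifolds this is in \cite{CF04}.
\end{remark}

We next drop source 1-connectedness. A subalgebra $\mf p\subset\g$ is \emph{coisotropic} if $\mf p^\perp\subset\mf p$. Call $\g$ \emph{anisotropic} if it has no coisotropic subalgebra other than $\g$. A definite form is the basic example.

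\begin{theorem}\label{thm:conn}
Let $\Gamma$ be a source-connected Lie groupoid integrating $T^*M$, and $\Phi:\Gamma\to G$ a morphism integrating $\mu$. Let $\Lambda$ be the kernel of the covering $q:\tGa(M)\to\Gamma$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item The structure of $\tGa(M)$ descends to a Hamiltonian quasi-symplectic structure on $\Gamma$, with moment map $\Phi$, if and only if $\Lambda$ is coisotropic. Every source-connected Hamiltonian quasi-symplectic groupoid arises in this way.
\item $\Lambda$ is always coisotropic if $M$ has generic corank $0$, or if $M$ has generic corank $1$ and $\g$ is anisotropic.
\item For every other $\g$ and generic corank there is an example in which $\Lambda$ is not coisotropic.
\end{enumerate}
\end{theorem}

So source-connected Hamiltonian quasi-symplectic groupoids correspond to triples $(M,\Gamma,\Phi)$ in which $M$ satisfies the gap condition and $\Lambda$ is coisotropic. In generic corank $0$ both conditions hold automatically.

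A morphism $f:P\to M$ defines an action $\alpha\mapsto\an(f^*\alpha)$ of $T^*M$ on $P$. We call $f$ \emph{complete} if every $T^*M$-path lifts to $P$ under this action, from any point over its initial point. Proper morphisms are complete.

\begin{theorem}\label{thm:desc}
Let $f:P\to M$ be a complete morphism of quasi-Poisson $\g$-manifolds. Suppose that each point of $M$ has a neighbourhood contained in the image of a compact set, as happens when $f$ is surjective and either proper or open. If $P$ is integrable, then so is $M$.
\end{theorem}

\begin{remark}[Poisson Parallel]
For a surjective submersion from a symplectic manifold this is the sufficiency part of \cite[Theorem~8]{CF04}. Theorem~\ref{thm:desc} also covers Poisson blow-downs, and any proper surjective Poisson map from a symplectic manifold.
\end{remark}

Finally we turn to fusion. Let $A(M)=\g\ltimes T^*M$ be the Lie algebroid of Bursztyn and Crainic \cite{BC}. Its orbits are the leaves of $M$. It is the integrability of $A(M)$, rather than of $T^*M$, that is assumed in \cite{ABC}.

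\begin{theorem}\label{thm:fus}
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item Suppose that the actions on $M_1$ and $M_2$ are complete, or that $\g$ is anisotropic. Then $M_1\circledast M_2$ is integrable if and only if $M_1$ and $M_2$ are.
\item For integrable $M_1,M_2$ with complete actions, $\tGa(M_1\circledast M_2)$ is the Hamiltonian space $\tGa(M_1)\circledast\tGa(M_2)$ with the multiplication
\begin{equation}\label{eq:mult}
(g_1,g_2)(h_1,h_2)=\big(g_1\,(\Phi_2(g_2)\cdot h_1),\ g_2h_2\big).
\end{equation}
\item The following conditions on $\g$ are equivalent:
\begin{enumerate}
\renewcommand{\labelenumii}{(\roman{enumii})}
\item fusion products of integrable quasi-Poisson $\g$-manifolds are integrable;
\item $A(M)$ is integrable whenever $M$ is;
\item $\g$ is anisotropic;
\item $\g$ is of compact type and has no ideal isomorphic, as a quadratic Lie algebra, to $\mf k\oplus\bar{\mf k}$ with $\mf k\neq0$.
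\end{enumerate}
\end{enumerate}
\end{theorem}

For Hamiltonian $M_1$ and $M_2$, the conclusion of (a) follows from \cite[Proposition~1]{LS}. \'Alvarez \cite{Al} integrates mixed products of Poisson spaces by fibre products, assuming that the algebroids analogous to $A(M_i)$ are integrable.

\section{Monodromy and generic leaves}\label{sec:mon}
\subsection{Monodromy groups}
Let $B\to M$ be a Lie algebroid with anchor $\an$. Let $\h_x=\ker\an_x$ be its isotropy algebra at $x$, with 1-connected group $H_x$. Denote by $N_x(B)$ the set of $v\in\h_x$ whose constant $B$-path is $B$-homotopic to the zero path. Lie algebroid morphisms map these sets into one another. A vector is called \emph{short} if its norm is below a constant that can be chosen locally uniformly on $M$.

We use four results of \cite{CF03}.
\begin{enumerate}
\renewcommand{\labelenumi}{CF-\arabic{enumi}}
\item If $L$ is the orbit through $x$, there is a homomorphism $\partial:\pi_2(L,x)\to Z(H_x)$ such that $v\in N_x(B)$ if and only if $\exp v\in\on{im}\partial$. It is natural under inclusions of Lie algebroids with the same orbit $L$ \cite[\S~3]{CF03}.
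\item If $\h_x$ is abelian and $j:TL\to B|_L$ splits the anchor, then $\partial[S]=\pm\int_S\Omega$, where $\Omega(X,Y)=[jX,jY]-j[X,Y]$. The integrand is transported to $x$ by the flat connection $[jX,\cdot\,]$ \cite[Lemma~3.6]{CF03}.
\item The $B$-homotopy classes are the leaves of a foliation of codimension $\dim M+\on{rk}B$ on the Banach manifold of $B$-paths. For any connection, the map $\on{Exp}$ sending $v\in B$ to its geodesic is transverse to this foliation near the zero section \cite[\S~4]{CF03}.
\item $B$ is integrable if and only if the sets $N_x(B)$ contain no short non-zero vectors \cite[Theorem~4.1]{CF03}.
\end{enumerate}
In \cite{CF03}, $N_x(B)$ is intersected with the centre of $\h_x$. This makes no difference for short vectors: CF-1 gives $e^{\on{ad}v}=1$, and if $\|\on{ad}v\|<1$ this forces $\on{ad}v=0$. By CF-4, subalgebroids of integrable Lie algebroids are integrable.

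We also need the elementary period bound. \emph{If a vector field has Lipschitz constant $\ell<1$ on a ball, every integral curve $c:[0,1]\to$ ball with $c(0)=c(1)$ is constant.} Indeed $\dot c$ has mean zero, so
\[
\sup|\dot c|\leq\sup_{t,t'}|\dot c(t)-\dot c(t')|\leq\ell\sup|\dot c| .
\]

\subsection{Persistence of monodromy}
\begin{proposition}\label{prop:dense}
Suppose that every point of $M$ has a neighbourhood $U$, a dense subset $D\subset U$ and an $\epsilon>0$ such that, for $y\in D$, the set $N_y(B)$ has no non-zero vector of norm less than $\epsilon$. Then $B$ is integrable.
\end{proposition}

\begin{proof}
Work in a chart over which $B$ is trivialized, with a connection that is trivial there. The geodesic $\on{Exp}(y,v)$ is the path with constant fibre coordinate $v$ over the integral curve of $\an(v)$ from $y$.

Shrink $U$ and $\epsilon$, and put $W=\{(y,v):y\in U,\ |v|<\epsilon\}$. We arrange that $\on{Exp}|_W$ is transverse to the foliation of CF-3, and that the curves just described stay in a ball on which $\an(v)$ has Lipschitz constant less than $1$. If $(y,v)\in W$ and $\on{Exp}(y,v)$ is null-homotopic, its base path is closed and hence constant. So for $(y,v)\in W$,
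\[
\on{Exp}(y,v)\text{ is null-homotopic}\iff v\in N_y(B).
\]

Suppose that $(x,v)\in W$ and $0\neq v\in N_x(B)$. The points $\on{Exp}(x,0)$ and $\on{Exp}(x,v)$ lie on one leaf, and $\dim W$ is the codimension of the foliation. Holonomy along a path in that leaf gives a local diffeomorphism $h$ of $W$, with $h(x,0)=(x,v)$, such that $\on{Exp}(h(z))$ is homotopic to $\on{Exp}(z)$. Homotopic paths have the same initial point, so $h(y,0)=(y,w(y))$ for a smooth map $w$ with $w(x)=v$. Then $w(y)\in N_y(B)$ and $0<|w(y)|<\epsilon$ for all $y$ near $x$. Taking $y\in D$ gives a contradiction. Hence CF-4 applies.
\end{proof}

\subsection{Lifting homotopies}
Let $B$ act on a manifold $P$ along a map $f:P\to M$, by vector fields $u_P$. The next lemma is standard; compare \cite{CF04,CDW}. We include the proof because $f$ will not be a submersion.

\begin{lemma}\label{lem:lift}
Suppose that all $B$-paths lift to $P$ from any initial point. If $v\in N_y(B)$ and $f(p)=y$, the lift at $p$ of the constant path $v$ is null-homotopic in the action algebroid $f^*B$. In particular, its base path is closed.
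\end{lemma}

\begin{proof}
Let $H:T[0,1]^2\to B$ be a null-homotopy with base map $h$. We use coordinates $(t,\tau)$, so that $H(\partial_\tau)=0$ at $t=0,1$. Choose sections $u,w$ of $B$, depending on $(t,\tau)$, which restrict along $h$ to $H(\partial_t)$ and $H(\partial_\tau)$. Since $H$ is a morphism, $\partial_tw-\partial_\tau u+[u,w]$ vanishes along $h$.

Let $p(\cdot,\tau)$ be the lift at $p$ of the $\tau$-th path. The bracket of $\partial_t+u_P$ and $\partial_\tau+w_P$ vanishes along the graph of $p(\cdot,\cdot)$. Therefore $\partial_\tau p$ and $w_P$ solve the same linear differential equation in $t$. Both vanish at $t=0$, so they agree. Thus $H$ lifts to a homotopy in $f^*B$.
\end{proof}

\subsection{Isotropic algebroids}
We will apply the same argument to $T^*M$ and to $A(M)$. Let $\mf k$ be a Lie algebra with an invariant symmetric form, possibly degenerate, and let $K$ be its 1-connected group.

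\begin{definition}
An \emph{isotropic algebroid} over $\mf k$ is a Lie algebroid $B\to M$ with a Lie algebroid morphism $\mu:B\to\mf k$ and a bundle map $\sigma:B\to T^*M$ such that $(\an,\sigma,\mu)$ is fibrewise injective and
\begin{align}
\la\sigma u,\an v\ra+\la\sigma v,\an u\ra&=\la\mu u,\mu v\ra,\label{eq:I1}\\
\sigma[u,v]&=\Lied_{\an u}\sigma v-\iota_{\an v}d\sigma u-\la d(\mu u),\mu v\ra .\label{eq:I2}
\end{align}
\end{definition}

Given \eqref{eq:I1}, the difference of the two sides of \eqref{eq:I2} is tensorial, so it can be checked on generators. By \eqref{eq:br}, $T^*M$ is an isotropic algebroid over $\g$, with $\sigma=\on{id}$.

Put $C=\ker\an\cap\ker\mu$, and call a point regular if the rank of $C$ is constant near it. The algebroid $B$ acts on $M\times K$ by $\han u=(\an u,(\mu u)^L)$, and all paths lift. Let $\hat B$ be the action algebroid. Its isotropy algebras are the spaces $C_x$. Its regular locus is a union of orbits, because the flows of $\han u$ preserve the image of $\han$. With $\theta=\theta^L$, define $\hs:\hat B\to T^*(M\times K)$ by
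\[
\hs u=\sigma u-\tfrac12\la\mu u,\theta\ra .
\]
By \eqref{eq:I1}, the expression $\la\hs u,\han v\ra$ is skew. It therefore defines a 2-form $\omega(\han u,\han v)$ on each orbit. For $B=T^*M$ this is the form of \S~\ref{sec:area}. We define spheres, areas and the gap condition for $B$ exactly as we did there.

\begin{proposition}\label{prop:area}
At a regular point $x$, formula \eqref{eq:delta} defines a covector $\delta(S)$, which depends only on the homotopy class of $S$. Moreover
\[
\{\delta(S):S\text{ a sphere at }x\}=\sigma\big(N_x(B)\cap C_x\big).
\]
\end{proposition}

\begin{proof}
Let $u,v$ be sections of $B$, and write $f=\mu u$ and $g=\mu v$. The Maurer--Cartan equation gives
\begin{align*}
\Lied_{\han u}\la g,\theta\ra&=\la(\an u)g+[f,g],\theta\ra+\la df,g\ra,\\
\iota_{\han v}d\la f,\theta\ra&=\la(\an v)f-[f,g],\theta\ra-\la df,g\ra .
\end{align*}
We also have $\mu[u,v]=(\an u)g-(\an v)f+[f,g]$ and $\iota_{\han v}\iota_{\han u}\eta=\frac12\la[f,g],\theta\ra$. Together with \eqref{eq:I2}, these give
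\begin{equation}\label{eq:tw}
\hs[u,v]=\Lied_{\han u}\hs v-\iota_{\han v}d\hs u+\iota_{\han v}\iota_{\han u}\eta .
\end{equation}
By tensoriality, \eqref{eq:tw} holds for all sections of $\hat B$.

Restrict to the regular locus, where the orbits form a foliation $\mathcal F$. The map $\hs$ agrees with $\sigma$ on $C$ and embeds $C$ in the conormal bundle of $\mathcal F$. For a section $c$ of $C$, equation \eqref{eq:tw} reads $\hs[u,c]=\Lied_{\han u}\hs c$. So $C$ is abelian, and $\hs$ takes the flat connection on $C$ to the Bott connection.

Choose a splitting $j:T\mathcal F\to\hat B$. Since $\hs j$ is skew on $T\mathcal F$, there is a 2-form $\tilde\omega$ on the regular locus with $\iota_X\tilde\omega=\hs(jX)$ for all $X\in T\mathcal F$. It extends the leafwise form $\omega$. By \eqref{eq:tw}, the curvature of $j$ satisfies
\[
\hs\,\Omega(X,Y)=\iota_Y\iota_X(d\tilde\omega+\eta).
\]
Let $S_\tau$ be a family of spheres in leaves of $\mathcal F$, with variation field $V$. The normal class of $V$ is Bott-parallel along $S=S_0$. By Stokes' theorem,
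\[
\frac d{d\tau}\Big|_0\on{Area}(S_\tau)=\int_{S^2}S^*\iota_V(d\tilde\omega+\eta)=\int_S\la\hs\Omega,V\ra=\Big\la\sigma\int_S\Omega,\ \dot x(0)\Big\ra .
\]
Hence $\delta(S)=\sigma\int_S\Omega$. By CF-1 and CF-2, these covectors form the set $\sigma(N_{(x,e)}(\hat B))$. Finally, $N_{(x,e)}(\hat B)=N_x(B)\cap C_x$: one inclusion follows by projecting homotopies, and the other from Lemma~\ref{lem:lift}.
\end{proof}

\begin{proposition}\label{prop:crit}
Let $B$ be an isotropic algebroid. At every point $x$, the short vectors of $N_x(B)$ lie in $C_x$. The algebroid $B$ is integrable if and only if it satisfies the gap condition, and then the condition holds with $D$ the set of all regular points of $U$.
\end{proposition}

\begin{proof}
The constant path $v\in N_x(B)$ lifts to $t\mapsto(x,\exp(t\mu v))$, which is closed by Lemma~\ref{lem:lift}. So $\exp(\mu v)=e$, and $\mu v=0$ if $v$ is short.

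Since $(\an,\sigma,\mu)$ is injective, the norms $|c|$ and $|\sigma c|$ on $C$ are comparable, locally uniformly on $M$. By Proposition~\ref{prop:area}, the short monodromy vectors at regular points therefore correspond under $\sigma$ to the short variations of area. Necessity now follows from CF-4, and sufficiency from Proposition~\ref{prop:dense}.
\end{proof}

\begin{remark}
Every Dirac structure in $(TM\oplus T^*M)\times\mf d$, for a quadratic Lie algebra $\mf d$, is an isotropic algebroid. So Proposition~\ref{prop:crit} decides the integrability hypothesis of \cite[Theorem~5.3]{ABC}, for every Lie quasi-bialgebra.
\end{remark}

\subsection{The algebroid $A(M)$}\label{sec:A}
We have $A(M)=T^*M\oplus(M\times\g)$, with anchor $\an\alpha+\rho\xi$ and with $[\xi,\alpha]=\Lied_{\rho\xi}\alpha$ for constant $\xi$. The maps
\[
\sigma(\alpha,\xi)=\alpha,\qquad\mu_A(\alpha,\xi)=(\mu\alpha+\xi,\ \xi)
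\]
make it an isotropic algebroid over $\g\oplus\bar\g$. Indeed, $\mu_A$ is a morphism because $\mu$ is equivariant, \eqref{eq:I1} is immediate, and \eqref{eq:I2} holds on 1-forms and on constant sections. The common kernel of the anchor and $\mu_A$ at $x$ is again $C_x$. We identify $A(M)$ with
\begin{equation}\label{eq:A}
\{(X,\alpha,\xi_1,\xi_2):\ \xi_1-\xi_2=\mu\alpha,\ X=\an\alpha+\rho\xi_2\}.
\end{equation}
In this description the bracket is determined by \eqref{eq:I2} and by the fact that $X$, $\xi_1$ and $\xi_2$ are Lie algebroid morphisms. The subalgebroid $\{\xi_2=0\}$ is $T^*M$.

\subsection{Proof of Theorem~\ref{thm:gap}}
Let $\Gamma$ be a Hamiltonian quasi-symplectic groupoid with base $M$. Let $\tGa$ be the source 1-connected cover of its identity component. The map $\tGa\to\Gamma$ is a local diffeomorphism, and $\Phi$ lifts to a morphism $\tGa\to\tG$. So the structure pulls back to $\tGa$, and $M$ is integrable by the theorem of Li-Bland and \v{S}evera. The same theorem gives the converse. It remains to apply Proposition~\ref{prop:crit} to $B=T^*M$. \qed

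\begin{proof}[Proof of Corollary~\ref{cor:dense}]
Let $v\in N_x(A(M))$ be short. If the leaf through $x$ is open, then $v\in C_x=0$ by Proposition~\ref{prop:crit}. If the leaf has torsion $\pi_2$, then $\exp v$ has finite order by CF-1. Now $v$ is central, and $\exp$ is injective on the centre of $\h_x$ because $H_x$ is 1-connected. So again $v=0$. By Proposition~\ref{prop:dense}, $A(M)$ is integrable, and hence so is its subalgebroid $T^*M$.
\end{proof}

\begin{remark}[Poisson Parallel]
For a Poisson action of a Lie bialgebra $\g$, the Koszul algebroid $T^*M$ is isotropic over $\g^*$ with the zero form. Hence $M$ is integrable whenever $\rho(\g)+\pi^\sharp T^*M=TM$ on a dense set. Poisson homogeneous spaces were integrated in \cite{BIL}. This consequence, like the case of open leaves in Corollary~\ref{cor:dense}, can also be approached through Zambon's extension \cite{Za} of Debord's theorem.
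\end{remark}

\subsection{Proof of Theorem~\ref{thm:desc}}
By \eqref{eq:br}, pull-back of 1-forms by $f$ preserves brackets. So $f^*T^*M\to T^*P$ is a Lie algebroid morphism.

Fix a point of $M$ and a relatively compact neighbourhood $U$ of it, whose closure lies in a chart. We may assume that $U\subset f(Q)$, where $Q$ is compact and $f(Q)\subset\overline U$. Extend each covector $v$ over $U$ to the 1-form $\alpha_v$ with constant coefficients. The vector field $\an(f^*\alpha_v)$ is linear in $v$. By compactness of $Q$ and integrability of $P$, there is $\epsilon>0$ such that the following hold for $|v|<\epsilon$ and $p\in Q$:
\begin{itemize}
\item the integral curve of $\an(f^*\alpha_v)$ from $p$ stays for unit time in a coordinate ball on which this vector field has Lipschitz constant less than $1$;
\item if $(f^*\alpha_v)_p\in N_p(T^*P)$, then $(f^*\alpha_v)_p=0$.
\end{itemize}

Let $y\in U$ be a regular value of $f$, and choose $p\in Q$ with $f(p)=y$. Let $v\in N_y(T^*M)$ with $|v|<\epsilon$. By Lemma~\ref{lem:lift}, the lift at $p$ of the constant path $v$ is null-homotopic. Its base path is a closed integral curve of $\an(f^*\alpha_v)$, so it is constant. Mapping the null-homotopy to $T^*P$ gives $(d_pf)^*v\in N_p(T^*P)$. Hence $(d_pf)^*v=0$, and $v=0$ because $d_pf$ is onto.

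Regular values are dense by Sard's theorem, so Proposition~\ref{prop:dense} applies. \qed

\section{Fusion}\label{sec:fus}
\subsection{Anisotropic Lie algebras}
\begin{lemma}\label{lem:class}
Conditions (iii) and (iv) of Theorem~\ref{thm:fus}(c) are equivalent.
\end{lemma}

\begin{proof}
Let $\g$ be anisotropic. For any ideal $I$, the ideal $(I\cap I^\perp)^\perp$ is coisotropic, so $I\cap I^\perp=0$. Thus $\g$ is an orthogonal sum of simple and one-dimensional ideals. A non-compact simple ideal would contain an element $z\neq0$ with $\on{ad}z$ diagonalizable over $\R$. The eigenspaces of $\on{ad}z$ with non-negative eigenvalues would then span a proper coisotropic subalgebra. So $\g$ is of compact type. An ideal $\mf k\oplus\bar{\mf k}$ would give the proper coisotropic subalgebra $\on{diag}(\mf k)\oplus(\mf k\oplus\bar{\mf k})^\perp$.

Conversely, let $\g$ be of compact type, with a proper coisotropic subalgebra $\mf p$. The ideal $\mf n=\mf p^\perp\neq0$ of $\mf p$ has a complementary ideal $\mf q$ in $\mf p$, and $\mf q$ is non-degenerate. The space $\mf m=\mf q^\perp$ contains $\mf n$ as a Lagrangian subspace. Now $\mf q$ acts trivially on $\mf n$ and on $\mf m/\mf n\cong\mf n^*$, hence on $\mf m$ by complete reducibility. So $\mf q$ and $\mf m$ are ideals of $\g$.

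Diagonalizing the form against an invariant inner product splits $\mf m$ into a positive and a negative definite ideal, $\mf m=\mf m_+\oplus\mf m_-$. The Lagrangian subalgebra $\mf n$ is the graph of an isomorphism $\mf m_+\to\overline{\mf m_-}$ of quadratic Lie algebras. So (iv) fails.
\end{proof}

\begin{lemma}\label{lem:aniso}
If $\g$ is anisotropic, then $\on{im}\an_x=\DD_x$ and $\ker\an_x=C_x$ at every point of every quasi-Poisson $\g$-manifold.
\end{lemma}

\begin{proof}
Let $\mf p=\{\xi:\rho_x\xi\in\on{im}\an_x\}$. This is the image under $\xi_2$ of the isotropy algebra of $A(M)$, so it is a subalgebra. Its orthogonal space is $\mu(\ker\an_x^T)$. For $\beta\in\ker\an_x^T$ we have $\rho\mu\beta=\an\beta$, so $\mf p^\perp\subset\mf p$. Hence $\mf p=\g$, which means that $\on{im}\an_x=\DD_x$. Since $C_x\subset\ker\an_x$ and the dimensions now agree, $C_x=\ker\an_x$.
\end{proof}

\begin{proposition}\label{prop:A}
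If the action on $M$ is complete, or if $\g$ is anisotropic, then $M$ is integrable if and only if $A(M)$ is.
\end{proposition}

\begin{proof}
Since $T^*M\subset A(M)$, one direction is clear. Let $M$ be integrable. If the action is complete, $\tG$ acts on $T^*M$ by automorphisms, and hence on $\tGa(M)$. The semidirect product groupoid integrates $A(M)$.

Let $\g$ be anisotropic. By Lemma~\ref{lem:aniso}, $T^*M$ and $A(M)$ have the same orbits. The isotropy algebra $C_x$ of $T^*M$ is an ideal in that of $A(M)$, namely the kernel of $\mu_A$. A connected normal subgroup of a 1-connected Lie group is 1-connected. So the induced map of 1-connected isotropy groups is injective, and CF-1 gives
\[
N_x(A(M))\cap C_x=N_x(T^*M).
\]
Short vectors of $N_x(A(M))$ lie in $C_x$ by Proposition~\ref{prop:crit}. They therefore vanish, and CF-4 applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fus}(a) and (b)}\label{sec:fusab}
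We use the description \eqref{eq:A}. The map $(X,\alpha,\xi_1,\xi_2)\mapsto(X,-\alpha,\xi_2,\xi_1)$ is an isomorphism $A(M)\cong A(M^-)$, because exchanging the summands reverses the form on $\g\oplus\bar\g$. It identifies $\{\xi_1=0\}$ with $T^*(M^-)$.

Consider the subalgebroid of $A(M_1)\times A(M_2)$ consisting of the pairs
\[
\big((X_1,\alpha,\xi_1,\zeta),\ (X_2,\beta,\zeta,\xi_2)\big).
\]
By \eqref{eq:fus}, forgetting $\zeta$ identifies it with $A(M_1\circledast M_2)$ as a vector bundle. The brackets agree too, since the two terms involving $\zeta$ in \eqref{eq:I2} cancel. Fibre products of this kind are used in \cite{ABC,Al}. Setting $\zeta=0$, we obtain inclusions of Lie algebroids
\begin{equation}\label{eq:chain}
T^*M_1\times T^*(M_2^-)\ \subset\ A(M_1\circledast M_2)\ \subset\ A(M_1)\times A(M_2).
\end{equation}

Assume the hypothesis of (a), so that Proposition~\ref{prop:A} applies to $M_1$, $M_2^{\pm}$ and $M_1\circledast M_2$. If $M_1$ and $M_2$ are integrable, the second inclusion shows that $M_1\circledast M_2$ is integrable. If $M_1\circledast M_2$ is integrable, the first shows that $M_1$ and $M_2^-$ are. Then $A(M_2^-)\cong A(M_2)$ is integrable, and so is $M_2$. This proves (a).

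For (b), write $\Gamma_i=\tGa(M_i)$. The $\g$-action on $\Gamma_i$ integrates to an action of $\tG$ by automorphisms, where $\rho(\xi)$ generates the action of $\exp(-\tau\xi)$. Formula \eqref{eq:mult} defines the semidirect product for the action of $\Gamma_2$ on $\Gamma_1$ through $\Phi_2$. Its source and target are
\[
s(g_1,g_2)=(sg_1,sg_2),\qquad t(g_1,g_2)=(\Phi_2(g_2)^{-1}\cdot tg_1,\ tg_2).
\]
It is source 1-connected. By equivariance of the moment maps, $\tG$ acts on it diagonally by automorphisms and $\Phi_1\Phi_2$ is a morphism. The space $\Gamma_1\circledast\Gamma_2$ is quasi-symplectic by \eqref{eq:fus}, and $s$ is a quasi-Poisson morphism to $M_1\circledast M_2$.

It remains to check coisotropy. Fusion is associative, and the braiding
\[
\Gamma_2\circledast\Gamma_1\to\Gamma_1\circledast\Gamma_2,\qquad(g_2,h_1)\mapsto(\Phi_2(g_2)\cdot h_1,\ g_2),
\]
is a quasi-Poisson isomorphism \cite{AKSM}, \cite[\S~1.3]{LS}. Applied to the two middle factors, it takes the graph of \eqref{eq:mult} to the product of the multiplication graphs of $\Gamma_1$ and $\Gamma_2$ inside
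\[
\big((\Gamma_1\circledast\Gamma_1)\circledast(\Gamma_2\circledast\Gamma_2)\big)\times(\Gamma_1\circledast\Gamma_2)^- .
\]
Each of the two graphs is coisotropic and $\g$-invariant. By invariance, the two fusion terms coupling $\Gamma_1$ to $\Gamma_2$ cancel on conormal covectors. So the product is coisotropic. The theorem of Li-Bland and \v{S}evera now identifies our groupoid with $\tGa(M_1\circledast M_2)$. \qed

\subsection{Proof of Theorem~\ref{thm:fus}(c)}\label{sec:counter}
Lemma~\ref{lem:class} gives (iii)$\Leftrightarrow$(iv), Proposition~\ref{prop:A} gives (iii)$\Rightarrow$(ii), and \eqref{eq:chain} gives (ii)$\Rightarrow$(i). Suppose that $\g$ has a proper coisotropic subalgebra $\mf p$. We construct integrable $M$ and $Y$ such that $M\circledast Y$ is not integrable.

\emph{The manifold $M$.} Let $X$ be a small ball in the local homogeneous space defined by $\mf p\subset\g$. Its stabilizers $\mf p_x$ are coisotropic. So $\pi=0$ is a quasi-Poisson structure on $X$, and its anchor is zero \cite[\S~1.1]{LS}. Let $u$ be a coordinate function on $X$, vanishing at a point $x_0$.

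Let $Z=S^2\times S^2\times(-1,1)$, with points $(z_1,z_2,r)$. Give $Z$ the trivial action and the Poisson structure whose leaf at $r$ is a product of spheres of areas $2+r$ and $2+\sqrt2\,r$. Fix $n\in S^2$ and put
\[
M=(X\times Z)\setminus\big(\{u\leq0,\ z_1=n\}\cup\{u\geq0,\ z_2=n\}\big).
\]
Every point of $M$ is regular, and $C=\R\,dr$. Both $x$ and $r$ are constant on a lifted leaf. Such a leaf is the product of a coset of the connected subgroup with Lie algebra $\mf p_x^\perp$ and one of $\R^2\times S^2$, $\R^2\times\R^2$ or $S^2\times\R^2$, according as $u<0$, $u=0$ or $u>0$. The coset has trivial $\pi_2$. So the variations of area form the group $\sqrt2\,\Z\,dr$, $0$ or $\Z\,dr$ respectively. By Theorem~\ref{thm:gap}, $M$ is integrable.

\emph{The manifold $Y$.} The double $D(G)=G\times G$ is a quasi-Hamiltonian $\g\oplus\g$-manifold \cite{AMM,ABM}, with 2-form $\omega_D$ and moment map $(\Psi_1,\Psi_2)$. The first summand acts locally freely and preserves $\Psi_2$. At $y_0=(e,e)$, both moment maps equal $e$ and $\omega_D$ is non-degenerate.

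Choose a primitive $\varpi$ of $\eta$ near $e$ which vanishes at $e$. The form $\omega_D-\Psi_2^*\varpi$ is invariant under the first summand, has differential $\Psi_1^*\eta$, and satisfies the moment condition for $\Psi_1$. It is non-degenerate at $y_0$. Hence it makes a small ball $Y$ around $y_0$ a quasi-Hamiltonian $\g$-manifold. As a quasi-Poisson manifold, $Y$ is quasi-symplectic and therefore integrable. Its map $\mu$ is fibrewise onto, because the action is locally free.

\emph{The fusion product.} All points of $M\circledast Y$ are regular, and again $C=\R\,dr$. Choose a 1-form $\beta$ on $Y$ with $du(\rho(\mu\beta))\neq0$ at $(x_0,y_0)$. By \eqref{eq:fus}, the vector field $\han(0,\beta)$ has an integral curve $c$ in $X\times Y\times\tG$ which runs from $\{u<0\}$ to $\{u>0\}$. It does not move the $Z$-coordinate.

Fix $z\neq n$. For each $r$, one lifted leaf contains the curve $c\times\{(z,z,r)\}$, the sphere $\{z\}\times S^2$ at its initial point, and the sphere $S^2\times\{z\}$ at its end point. Wrapping $m_2$ times around the first sphere and $m_1$ times around the second gives a sphere of area
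\[
\pm\big(m_1(2+r)+m_2(2+\sqrt2\,r)\big).
\]
There is no Wess--Zumino term, since the $\tG$-component factors through a curve. The variations of area thus include $(\Z+\sqrt2\,\Z)\,dr$, which is not discrete. By Theorem~\ref{thm:gap}, $M\circledast Y$ is not integrable. \qed

\section{Source-connected groupoids}\label{sec:conn}
In this section we work on $\tGa=\tGa(M)$, with the $G$-valued moment map $\Phi\circ q$, which we also call $\Phi$.

\subsection{Multiplicativity revisited}
Let $\mathcal T$ be the tangent bundle of the graph of the multiplication. Call covectors $(\lambda_1,\lambda_2,\lambda_3)$ at $(g,h,gh)$ \emph{composable} if $(\lambda_1,\lambda_2,-\lambda_3)$ annihilates $\mathcal T$. The graph is $\g$-invariant, so $\mu\lambda_1+\mu\lambda_2=\mu\lambda_3$. Coisotropy says that $(\pi^\sharp_{\tGa\circledast\tGa}(\lambda_1,\lambda_2),\pi^\sharp\lambda_3)\in\mathcal T$. Adding $\frac12\rho(\mu\lambda_3)$ in all three factors gives
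\begin{equation}\label{eq:star}
(\an\lambda_1+\rho\mu\lambda_2,\ \an\lambda_2,\ \an\lambda_3)\in\mathcal T .
\end{equation}

For $\alpha\in\Omega^1(M)$, put $X_\alpha=\an(s^*\alpha)$ and $Y_\alpha=\an^T(t^*\alpha)$. Apply \eqref{eq:star} to the composable triples $(s^*\alpha,0,s^*\alpha)$, $(0,t^*\alpha,t^*\alpha)$ and $(t^*\alpha,-s^*\alpha,0)$. In the second case, subtract the diagonal vector $\rho(\mu\alpha)$. We find that
\[
(X_\alpha,0,X_\alpha),\quad(0,Y_\alpha,Y_\alpha),\quad(Y_\alpha,X_\alpha,0)\quad\text{lie in }\mathcal T .
\]
So $X_\alpha$ is right-invariant, $Y_\alpha$ is left-invariant, and inversion exchanges them. In particular $X_\alpha+Y_\alpha$ is tangent to the units. Since $\an$ is bijective, $\alpha\mapsto X_\alpha$ identifies $T^*_{s(g)}M$ with $\ker d_gt$.

Define a bilinear form on $T\tGa$ by $b(V,V')=\la\an^{-1}V,V'\ra$. By \eqref{eq:mom2} and the identity $\an+\an^T=\rho\mu$,
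\begin{equation}\label{eq:sym}
b(V,V')+b(V',V)=\la\Phi^*\theta^R(V),\Phi^*\theta^R(V')\ra .
\end{equation}

\subsection{The flux of a kernel}
The kernel $\Lambda$ is a submanifold of $\Phi^{-1}(e)$, on which $s=t$ is a local diffeomorphism to $M$. For a local section $\kappa:U\to\Lambda$, put $F_\kappa=\kappa^*b$. This is a 2-form on $U$ by \eqref{eq:sym}. Let $\ell_\kappa(g)=\kappa(sg)\,g$ be the left translation by $\kappa$. We write $T\kappa$ for the tangent bundle of $\kappa(U)$, and $T\kappa^\circ$ for its annihilator.

\begin{lemma}\label{lem:flux}
The following are equivalent: $F_\kappa=0$; the submanifold $\kappa(U)$ is coisotropic; the map $\ell_\kappa$ preserves $\rho$ and $\pi$.
\end{lemma}

\begin{proof}
Since $\dim\tGa=2\dim M$, the condition $F_\kappa=0$ means that $\an(T\kappa^\circ)=T\kappa$. Along $\Lambda$, the forms $\Phi^*\la\xi,\theta^L\ra$ lie in $T\kappa^\circ$ and are killed by $\mu$. By \eqref{eq:mom}, both $\an$ and $\pi^\sharp$ send them to $\rho(\xi)$. So each of the first two conditions makes $\rho(\g)$ tangent to $\kappa(U)$. Then $\an=\pi^\sharp$ on $T\kappa^\circ$, and the two conditions coincide.

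Assume that they hold. Then $\ell_\kappa$ preserves $\rho$, since $\rho$ is multiplicative and tangent to $\kappa(U)$. Any covector $\lambda_3$ at $\ell_\kappa(g)$ belongs to a composable triple at $(\kappa(sg),g,\ell_\kappa(g))$. Adding a triple $(t^*\alpha,-s^*\alpha,0)$, we arrange that $\lambda_1\in T\kappa^\circ$. Then $\lambda_2=\ell_\kappa^*\lambda_3$. The first entry of \eqref{eq:star} lies in $T\kappa$, so $\an\lambda_3=(\ell_\kappa)_*\an\lambda_2$. Thus $\ell_\kappa$ preserves $\an$, and hence $\pi$.

For the converse it suffices to show that the units are coisotropic, since $\ell_\kappa$ takes them to $\kappa(U)$. If $\lambda$ is conormal to the units, then $\mu\lambda=0$ and $(\lambda,\lambda,\lambda)$ is composable. By \eqref{eq:star}, $\pi^\sharp\lambda$ is an idempotent of the tangent groupoid. So it is tangent to the units.
\end{proof}

\begin{lemma}\label{lem:hor}
We have $\iota_{\an\alpha}F_\kappa=0$ for all $\alpha\in T^*U$. Moreover, $F_\kappa$ vanishes at every point $x$ with $C_x=0$.
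\end{lemma}

\begin{proof}
The invariant vector fields $X_\alpha$ and $Y_\alpha$ descend to $\Gamma$, where their sum is tangent to the units. So $X_\alpha+Y_\alpha$ is tangent to $\Lambda$. It projects under $s$ to $\an\alpha$, and therefore equals $\kappa_*\an\alpha$.

Let $V\in T\kappa$. Then $b(X_\alpha,V)=\la s^*\alpha,V\ra$ and $b(V,Y_\alpha)=\la t^*\alpha,V\ra$. Since $d\Phi(V)=0$, equation \eqref{eq:sym} gives
\[
b(X_\alpha+Y_\alpha,V)=\la\alpha,s_*V-t_*V\ra=0 .
\]
This proves the first claim.

The vector $\kappa_*\rho(\xi)-\rho(\xi)$ at $\kappa(x)$ is killed by $ds$, $dt$ and $d\Phi$. So it equals $X_c$ for a covector $c$ with $\an c=0$ and, by \eqref{eq:mom2}, $\mu c=0$. If $C_x=0$, then $c=0$. In that case \eqref{eq:mom} gives
\[
\iota_{\rho(\xi)}F_\kappa=\kappa^*\Phi^*\la\xi,\theta^L\ra=0\quad\text{at }x .
\]
The images of $\an_x$ and $\rho_x$ span $\DD_x=T_xM$, so $F_\kappa$ vanishes at $x$.
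\end{proof}

\subsection{Proof of Theorem~\ref{thm:conn}}
(a) The map $q$ is a surjective local diffeomorphism. It satisfies $q\circ\ell_\kappa=q$, and any two points in one fibre are related by some $\ell_\kappa$. So $\rho$ and $\pi$ descend if and only if every $\ell_\kappa$ preserves them. By Lemma~\ref{lem:flux}, this means that $\Lambda$ is coisotropic. The axioms then hold on $\Gamma$, because they are local and $q$ maps one multiplication graph onto the other by a local diffeomorphism.

Conversely, the structure of any source-connected Hamiltonian quasi-symplectic groupoid pulls back to its source 1-connected cover, as in the proof of Theorem~\ref{thm:gap}. By the theorem of Li-Bland and \v{S}evera, that cover is $\tGa(M)$ for some $M$.

(b) We show that $F_\kappa$ vanishes at regular points, and hence everywhere. If $C_x=0$, this is Lemma~\ref{lem:hor}. If $\g$ is anisotropic and $\dim C_x=1$, then $\on{im}\an_x$ is a hyperplane by Lemma~\ref{lem:aniso}. By Lemma~\ref{lem:hor}, this hyperplane lies in the kernel of the 2-form $F_\kappa$, which therefore vanishes at $x$.

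(c) For generic corank $c\geq2$, take $M=\R^c$ with $\rho=0$ and $\pi=0$. Then $\tGa(M)=T^*\R^c$, with trivial moment map. The lattice $\Lambda=\Z\,e^{x_1}dx_2$ is not Lagrangian. Examples of this kind are discussed in \cite[\S~3]{LM}.

For $c=1$ and $\g$ not anisotropic, take $M=X\times\R$. Here $X$ and $u$ are as in \S~\ref{sec:counter}, and $\R$ has the trivial structure and the coordinate $r$. The manifold $X$ is integrable by Corollary~\ref{cor:dense}, and $\tGa(M)=\tGa(X)\times T^*\R$ is a bundle of groups. Let
\[
\Lambda=\{(1_x,\ m\,e^{u(x)}dr):m\in\Z\}.
\]
This is a closed central bundle of lattices in $\Phi^{-1}(e)$. So $\Gamma=\tGa(M)/\Lambda$ is a Lie groupoid, and $\Phi$ descends to it. But $\Lambda$ is not $\g$-invariant, so it is not coisotropic, by the proof of Lemma~\ref{lem:flux}. \qed

\section{Examples}\label{sec:ex}
\subsection{Hamiltonian manifolds}
Let $\Psi:M\to\tG$ be a moment map. By \eqref{eq:mom2}, the lifted leaves are the left translates of the graphs of $\Psi^{-1}$ over the leaves of $M$. The form $\omega$ is then the quasi-Hamiltonian 2-form of the leaf. So the gap condition concerns the numbers
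\[
\int_S\omega-\int_{D^3}\big(\overline{\Psi\circ S}\big)^*\eta
\]
for spheres $S$ in the regular leaves of $M$ itself. The bar denotes an extension to the ball.

\subsection{Curves of conjugacy classes}
Let $G$ be compact and 1-connected, with a positive definite form and a maximal torus $T$. Let $\gamma$ be a curve, defined on an open interval $I$, in the interior of an alcove. Make $M=G/T\times I$ quasi-Poisson by identifying $G/T\times\{r\}$ with the conjugacy class of $\exp\gamma(r)$.

The group $\pi_2(G/T)$ is the lattice $\ker(\exp|_{\mf t})$. Exponentiation identifies the area of a class $\lambda$ with its symplectic area in the adjoint orbit of $\gamma(r)$ \cite[\S~3]{AMM}. This area is $\pm\la\lambda,\gamma(r)\ra$, so $\delta=\pm\la\lambda,\gamma'(r)\ra\,dr$.

These covectors form a discrete group exactly when $\gamma'(r)$ is proportional to a weight. There are countably many such directions, so the direction must be locally constant on $\{\gamma'\neq0\}$. The gap condition fails at any boundary point of that set. Hence $M$ is integrable if and only if $\gamma$ is constant or is an immersion into a line parallel to a weight.

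\subsection{Neighbourhoods of singular points}
Let $\g=\R$ act on $M=S^2\times\R^2$ by rotating the plane. Let $\pi$ be the Poisson structure for which $S^2\times\{(x,y)\}$ is a symplectic leaf of area $2+x^2+y^2$. The regular set is $M_0=\{(x,y)\neq0\}$, and the variations of area there form the group $\Z\,d(x^2+y^2)$. So $M_0$ is integrable and $M$ is not. Although only spheres at regular points enter Theorem~\ref{thm:gap}, the bound must be uniform near singular points as well.

The same example shows that surjectivity does not suffice in Theorem~\ref{thm:desc}. Let $P$ be the disjoint union of $M_0$ and a copy of $S^2\times\R^2$ with trivial action and constant area $2$. Include $M_0$ in $M$, and project the second component onto $S^2\times\{0\}$. This is a complete surjective morphism from an integrable manifold onto a non-integrable one.

\end{document}
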